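# A short proof of Livshyts's smallest singular value bound, without nets and without the logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Livshyts's small ball estimate for the smallest singular value of a heavy-tailed rectangular random matrix. One application of Jensen's inequality replaces the nets and the regularized Hilbert–Schmidt norm. The argument also removes the logarithmic loss and the assumption of identically distributed rows, and so confirms a conjecture of Dabagia and Fernandez.

## 1. Introduction

Let $A=(a_{ij})$ be a real $N\times n$ random matrix, $N\ge n$, with columns $A_j$. Put $d=N-n+1$ and $\sigma_n(A)=\min_{|x|=1}|Ax|$. We assume that the entries are independent and that, for some $q\in(0,1)$,
$$\sup_{z\in\mathbb R}\mathbb P(|a_{ij}-z|<1)\le 1-q. \tag{AC}$$
The condition $\sup_z\mathbb P(|a_{ij}-z|<a)<b$ of [L] reduces to (AC) on dividing $A$ by $a$. Throughout, $K\ge1$.

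### Previous results

Rudelson and Vershynin [RV1, RV2] proved that
$$\mathbb P\big(\sigma_n(A)\le\varepsilon(\sqrt{N+1}-\sqrt n)\big)\le (C\varepsilon)^d+e^{-cN} \tag{1}$$
for i.i.d. standardized subgaussian entries. Rebrova and Tikhomirov [RT] removed the subgaussian assumption for square matrices.

The main theorem of Livshyts [L, Theorem 2] treats heavy tails at every aspect ratio. It assumes (AC), mean zero, identically distributed rows, and $\sum_{j\in J}\mathbb E|A_j|^2\le KN|J|$ whenever $|J|=\min(d,n)$. Its conclusion is (1) with $(C\varepsilon\log(1/\varepsilon))^d$ in place of $(C\varepsilon)^d$, to be read for $\varepsilon\le1/2$. The same paper proves a square version under weaker moment assumptions [L, Theorem 1].

Livshyts, Tikhomirov and Vershynin [LTV] dropped identical distribution for square matrices with $\mathbb E\|A\|_{HS}^2\le Kn^2$. Dabagia and Fernandez [DF] dropped it for rectangular matrices with standardized entries. They removed the logarithm under a bounded $(2+\beta)$-th moment, and conjectured that this extra moment is unnecessary. The bound with the logarithm is still the one used in the recent paper [FP].

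### Results

**Theorem A.** *Assume (AC), $\mathbb Ea_{ij}=0$, and $\sum_j\max_i\mathbb Ea_{ij}^2\le Kn$. Then for all $\varepsilon>0$,*
$$\mathbb P\big(\sigma_n(A)\le \varepsilon d/\sqrt N\big)\le (C\varepsilon)^d+2e^{-cN},$$
*where $C$ and $1/c$ are bounded by a fixed power of $2K/q$.*

Averaging Livshyts's hypothesis over $J$ gives ours, and $\sqrt{N+1}-\sqrt n\le d/\sqrt N$. So Theorem A gives her main theorem without the logarithm. The same proof gives the square theorem, for all $\varepsilon$ and without identically distributed rows.

**Theorem B.** *Let $N=n$ and $p>0$. Assume (AC), $\sum_j(\mathbb E|Ae_j|^{2p})^{1/p}\le Kn^2$, and the same bound for $A^T$. Then for all $\varepsilon>0$,*
$$\mathbb P\big(\sigma_n(A)\le\varepsilon/\sqrt n\big)\le C\varepsilon+2e^{-c\min(p,1)n},$$
*where $C,c$ depend only on $K$ and $q$, polynomially in $K$.*

The factor 2 matters only in bounded dimension. Section 6 removes it.

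### What is simpler

The proof in [L] builds a net theorem with two parameter regimes, applies it in three settings, and iterates over the regularization parameter. It also quotes Rogozin's theorem and the Littlewood–Offord theory of [RV1, RV2], including the multidimensional small ball theorem and the nets for level sets of the least common denominator. The proof in [DF] uses that net theorem and the distance theorem of a separate paper [F].

Sections 2–5 prove Theorem A without quoting any of these results. There are three main simplifications.

1. A near-null vector forces a Gaussian integral to be large (Lemma 1). Markov's inequality and Fubini's theorem then replace the nets.
2. Sparse vectors are handled by passing to a vertex of a polytope, with no moment assumption (Lemma 2).
3. A product of column lengths is bounded by the squared product of the larger half of them (Lemma 6). This replaces the iteration and removes the logarithm.

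Besides textbook inequalities, we use only Esseen's inequality [E]: for every real random variable $\xi$,
$$\sup_z\mathbb P(|\xi-z|\le1)\le C\int_{-1}^1|\mathbb Ee^{is\xi}|\,ds$$
with $C$ absolute. Summing over unit intervals gives
$$\mathbb Ee^{-\xi^2}\le C\int_{-1}^1|\mathbb Ee^{is\xi}|\,ds. \tag{2}$$

**Credit.** The overall plan is that of [RV1, RV2]. It uses spread vectors, the first scale at which a normal vector has arithmetic structure, reduction to $d$ columns, and splitting those columns into halves. The functions $f_j$ below adapt the randomized least common denominator of [LTV], and Lemma 4(c) is a continuous form of the counting in [T, LTV]. Boxes adapted to the columns come from [RT, L]. Smoothing in place of nets appears in the PAC-Bayesian arguments of [O, M]. The passage from sparse to nearly sparse vectors is Maurey's method, as in [O, LM]. The vertex argument is in the spirit of sample compression in learning theory.

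## 2. Two elementary lemmas

**Lemma 1.** *For vectors $v,b_1,\dots,b_k$ in a Euclidean space and $h>0$,*
$$\int_{[-h,h]^k}e^{-|v+\sum_j u_jb_j|^2}\,du\ \ge\ \frac{e^{-|v|^2}h^k}{\prod_j\max(1,h|b_j|)}.$$

*Proof.* Put $h_j=h/\max(1,h|b_j|)$. On the smaller box $\prod_j[-h_j,h_j]$, the mean of $|v+\sum u_jb_j|^2$ is
$$|v|^2+\tfrac13\sum_j h_j^2|b_j|^2\le|v|^2+k/3.$$
Apply Jensen's inequality on this box, and use $2e^{-1/3}>1$. ∎

Fix $\delta=c_0q^2$, where $c_0$ is a small absolute constant. Let $L\ge1$ be a parameter and put $\rho=\delta^2/L$. Call a vector $x$ *spread* if at least $3\delta N$ of its coordinates satisfy $|x_j|\ge\rho|x|/\sqrt N$.

**Lemma 2.** *Let $M$ be a $k\times l$ matrix with independent entries satisfying (AC), where $N/2\le k\le N$ and $l\le N$. With probability at least $1-e^{-\delta N}$, both of the following hold.*

*(i) $|My|\ge\delta\sqrt N|y|$ for every $y$ with at most $6\delta N$ nonzero coordinates.*

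*(ii) If at most $\delta N$ columns of $M$ are longer than $L\sqrt N$, then every unit vector $x$ with $|Mx|\le\delta\sqrt N/4$ is spread.*

*Proof.* Put $\eta=q/50$. We first show that for a row $X$ of $M$ and a fixed $v$ with $|v|\ge1$,
$$\mathbb P(|\langle X,v\rangle|\le\eta)\le1-\eta. \tag{3}$$
We may take $|v|=1$. Let $\bar X=X-X'$, with $X'$ an independent copy. The variable $V=\sum v_j^2\mathbf 1_{\{|\bar X_j|\ge1\}}\in[0,1]$ has mean at least $q$, so $\mathbb P(V\ge q/2)\ge q/2$.

Given the $|\bar X_j|$, the variable $\langle\bar X,v\rangle$ is a Rademacher sum of variance at least $V$. By Paley–Zygmund, its square is at least $V/2$ with probability at least $1/12$. Hence
$$\mathbb P(|\langle X,v\rangle|\le\eta)^2\le\mathbb P(|\langle\bar X,v\rangle|\le2\eta)\le1-q/24\le(1-\eta)^2.$$

(i) Put $s=6\delta N$. Suppose a unit vector $y$ has support $I$, with $|I|\le s$, and $|My|<\delta\sqrt N$. The set $F=\{i:|(My)_i|>\eta\}$ has size at most $\delta^2N/\eta^2\le s$. The polytope
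$$\{v\in[-1,1]^I:\ |(Mv)_i|\le\eta\text{ for all }i\notin F\}$$
contains $y$, so it has a vertex $v$ with $|v|\ge1$. This vertex is the unique solution in $\mathbb R^I$ of some $|I|$ of the at most $4N$ equations $v_j=\pm1$, $(Mv)_i=\pm\eta$.

There are at most $(4eN/s)^{3s}$ choices of $I$, $F$ and these equations. For each choice, $v$ is determined by at most $s$ rows. At least $k-2s\ge N/4$ rows outside $F$ are independent of those rows. By (3), the probability that (i) fails is at most
$$(e/\delta)^{18\delta N}e^{-\eta N/4}\le e^{-\delta N}$$
if $c_0$ is small.

(ii) Assume (i) and the condition on the columns, and let $x$ be a unit vector that is not spread. All but at most $4\delta N$ indices $j$ satisfy both $|x_j|<\rho/\sqrt N$ and $|Me_j|\le L\sqrt N$. For each such index, independently replace $x_j$ by $x_j/\delta$ with probability $\delta$, and by $0$ otherwise. Call the result $y$.

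The expected number of these indices that survive is at most $\delta N$, and
$$\mathbb E|M(y-x)|^2\le\delta^{-1}\rho^2L^2N=\delta^3N.$$
By Markov's inequality, some outcome has at most $6\delta N$ nonzero coordinates and $|M(y-x)|\le\sqrt{2\delta^3N}\le\delta\sqrt N/4$. The unchanged coordinates give $|y|^2\ge1-\rho^2>1/4$. Now (i) yields $|Mx|>\delta\sqrt N/4$. ∎

## 3. The main proposition, and the deduction of Theorem A

Call a list of at most $N$ numbers $w_i\ge0$ *tame* if
$$\#\{i:w_i>L\}\le\delta N\qquad\text{and}\qquad\prod_i\max(1,w_i)\le L^N.$$
Let $\mathcal T$ be the event that the row lengths and the column lengths of $A/\sqrt N$ form two tame lists. We use the following hypothesis.

**(H)** There is a tame deterministic list $\ell_1,\dots,\ell_n\ge1$ with $\mathbb P(|A_j|>\ell_j\sqrt N)\le q/4$. Call $j$ *light* if $\ell_j\le L$. If $d>1$, the entries of the light columns have mean zero and variance at most $L^2$.

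From now on, $C$ and $1/c$ denote constants bounded by a fixed power of $2L/q$. They may change from line to line. "Large $N$" means larger than such a constant.

**Proposition 3.** *Assume (AC), (H) and $d\le\delta N$. Then for all $\varepsilon>0$,*
$$\mathbb P\big(\mathcal T,\ \sigma_n(A)\le\varepsilon d/\sqrt N\big)\le(C\varepsilon)^d+C^de^{-cN}.$$

The proposition and Theorems A and B are trivial for bounded $N$, after adjusting the constants, so we assume that $N$ is large. In the theorems it suffices to obtain any constant in place of the factor 2, since $\min(1,2^ku)\le2u^{1/k}$ for $k\ge1$.

*Proof of Theorem A.* Put
$$\ell_j^2=1+(4/q)\max_i\mathbb Ea_{ij}^2,\qquad L^2=5K/(q\delta).$$
Then $\sum\ell_j^2\le5Kn/q$, and (H) follows from the Markov and AM–GM inequalities.

Let $(w_i)$ be the row lengths, or the column lengths, of $A/\sqrt N$. They are independent and $\sum\mathbb Ew_i^2\le KN$. Therefore
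$$\mathbb E\prod_i(1+w_i^2)\le(1+K)^N,\qquad \mathbb Ee^{\#\{i:\,w_i>L\}}\le e^{2KN/L^2}\le e^{\delta N/2}.$$
Markov's inequality gives $\mathbb P(\mathcal T^c)\le4e^{-\delta N/2}$. Choose a constant $\lambda\le\delta$ so that $C^{\lambda}\le e^{c/2}$ in Proposition 3. The theorem follows for $d\le\lambda N$.

For $d>\lambda N$ it suffices to prove $\mathbb P(\sigma_n(A)\le c\sqrt N)\le Ce^{-cN}$, because $d/\sqrt N\le\sqrt N$. If $n\le6\delta N$, this is Lemma 2(i). Otherwise put $d'=\lfloor\lambda n\rfloor\ge cN$ and keep only the first $n+d'-1$ rows. This preserves the hypotheses and can only decrease $\sigma_n$. Apply the case already proved with $\varepsilon=1/(eC)$. ∎

## 4. Characteristic functions on the normal space

In Sections 4 and 5 we assume the hypotheses of Proposition 3. Put
$$\phi_j(\theta)=\mathbb Ee^{i\langle A_j,\theta\rangle},\qquad r=q\delta/2,\qquad Q=[-N^{-1/2},N^{-1/2}]^N.$$
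For each $j$, let $A_j'$ be an independent copy of $A_j$, and define
$$Z=\frac{A_j-A_j'}{2\ell_j}\,\mathbf 1_{\{|A_j|,|A_j'|\le\ell_j\sqrt N\}},\qquad f_j(x)=\Big(\mathbb E\sum_{i=1}^N\sin^2(x_iZ_i)\Big)^{1/2}.$$
By (AC) and (H),
$$|Z|\le\sqrt N,\qquad\mathbb P\big(|Z_i|\ge1/(2\ell_j)\big)\ge q/2\quad\text{for every }i. \tag{4}$$

**Lemma 4.**

*(a) We have $|\phi_j(x/\ell_j)|\le e^{-f_j(x)^2}$ and $f_j(x\pm y)\le f_j(x)+f_j(y)$. Also $f_j\le1$ on $Q$.*

*(b) If $x$ is spread and $|x|\le r\sqrt N$, then $f_j(x)\ge c|x|/\ell_j$.*

*(c) For all $R,\gamma>0$,*
$$\operatorname{vol}\{x:|x|\le R,\ f_j(x)\le\gamma\sqrt N\}\le\big(C\gamma(\ell_j+R/\sqrt N)\big)^N.$$

*Proof.* (a) For independent copies $\xi,\xi'$ we have $|\mathbb Ee^{i\xi}|^2=1-2\mathbb E\sin^2((\xi-\xi')/2)$. Apply this to each coordinate and use $1-u\le e^{-u}$. The other claims follow from $|\sin(u\pm v)|\le|\sin u|+|\sin v|$, Minkowski's inequality, and $|Z|\le\sqrt N$.

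(b) Put $\alpha=\rho|x|/(2\ell_j\sqrt N)$. By (4), the expected number of $i$ with $|x_iZ_i|\ge\alpha$ is at least $3rN$. The number with $|x_iZ_i|>1$ is at most $\sum|x_iZ_i|\le|x||Z|\le rN$. Since $|\sin u|\ge|u|/2$ on $[-1,1]$, we get $f_j(x)^2\ge rN\alpha^2/2$.

(c) The volume is at most
$$e^{2N}\prod_{i=1}^N\int_{\mathbb R}\exp\big(-Ns^2/R^2-\gamma^{-2}\,\mathbb E\sin^2(sZ_i)\big)\,ds.$$
Restrict the expectation to the event in (4), and apply Jensen's inequality to the conditional law of $Z_i$. Each integral is then at most
$$\sup_{z\ge1/(2\ell_j)}\int_{\mathbb R}e^{-Ns^2/R^2}\,e^{-q\sin^2(sz)/(2\gamma^2)}\,ds.$$
The second factor has period $\pi/z\le2\pi\ell_j$ and mean value at most $C\gamma$. Replacing the first factor by its maximum on each period bounds the integral by $C\gamma(\sqrt\pi R/\sqrt N+4\pi\ell_j)$. ∎

For $J\subset[n]$ with $|J|=d$, let $E_J$ be the orthogonal complement of the columns $A_k$, $k\notin J$. Its dimension is at least $m:=2d-1$.

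**Lemma 5.** *There are constants $c,\gamma\in(0,1)$ with the following property. Put $D=e^{\gamma^2N/(2d)}$, and let $\mathcal G_J$ be the event that*
$$|\phi_j(\theta)|\le\max\big(e^{-c|\theta|^2},\,L|\theta|/D\big)\quad\text{for all }\theta\in E_J\text{ and all light }j. \tag{5}$$
*Then $\mathbb P(\mathcal T\setminus\mathcal G_J)\le2e^{-\delta N}$.*

*Proof.* In this proof, $C$ and $c$ do not depend on $\gamma$. We may assume $r\sqrt N\ge L$ and $\gamma\sqrt N\ge1$.

Let $B$ be the $(N-m)\times N$ matrix with rows $A_k^T$, $k\notin J$, so that $E_J=\ker B$. On $\mathcal T$, the column lengths of $B/\sqrt N$ are tame. By Lemma 2(ii), after discarding an event of probability at most $e^{-\delta N}$, every vector of $E_J$ is spread.

Call $x\in\mathbb R^N$ *$j$-resonant* if
$$|x|\ge(\ell_j/L)\,r\sqrt N\qquad\text{and}\qquad f_j(x)\le\gamma\sqrt N.$$
Call it *resonant* if this holds for some $j\in[n]$. The resonant vectors form a closed set and have length at least 1.

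*Step 1: (5) holds if $E_J$ has no resonant vector of length at most $D$.* Let $j$ be light, $\theta\in E_J$ and $x=\ell_j\theta$.

- If $|x|\le r\sqrt N$, Lemma 4(a,b) gives $|\phi_j(\theta)|\le e^{-c|\theta|^2}$.
- If $r\sqrt N<|x|\le D$, then $|\phi_j(\theta)|\le e^{-\gamma^2N}\le|x|/D$.
- If $|x|>D$, then $|\phi_j(\theta)|\le1\le|x|/D$.

*Step 2: the shortest resonant vector.* Suppose $x$ is a shortest resonant vector in $E_J$, and $|x|\le D$. We claim that
$$\int_{-1}^1e^{-f_k(sx)^2/2}\,ds\le\frac{C\ell_k^2}{|x|}\qquad\text{for every }k\in[n]. \tag{6}$$
Put $\tau=r\sqrt N/|x|$. For $\ell_k\tau\le|s|<1$, minimality gives $f_k(sx)>\gamma\sqrt N$. These $s$ contribute at most $2e^{-\gamma^2N/2}\le2/|x|$.

Cover the remaining $s$ by at most $3\ell_k$ closed intervals of length $\tau$. On one such interval, let $s_0$ minimize $f_k(sx)$. By Lemma 4(a,b),
$$2f_k(sx)\ge f_k((s-s_0)x)\ge c|s-s_0||x|/\ell_k.$$
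So each interval contributes at most $C\ell_k/|x|$, which proves (6).

*Step 3: a first moment bound.* Fix $j\in[n]$ and $R\in\{1,2,4,\dots\}$ with $R\le D$. Let $S$ be the set of all $j$-resonant $x\in\mathbb R^N$ that satisfy (6) and $R\le|x|\le2R$. This is a deterministic compact set. By Steps 1 and 2, it remains to bound the probability that $E_J$ meets one of these sets.

Suppose $S$ is nonempty, so that $\ell_j\le CR/\sqrt N$. On $S+Q$ we have $|y|\le3R$ and $f_j(y)\le2\gamma\sqrt N$. Lemma 4(c) gives
$$\operatorname{vol}(S+Q)\le(C\gamma R/\sqrt N)^N.$$

Let $y\in x+Q$ with $x\in S$. For $|s|\le1$ we have $f_k(sx)\le f_k(sy)+1$, and hence $f_k(sy)^2\ge f_k(sx)^2/2-1$. By (2), Lemma 4(a) and (6),
$$\mathbb Ee^{-\langle A_k,y\rangle^2}\le\mathbb Ee^{-\langle A_k,y/\ell_k\rangle^2}\le C\ell_k^2/R.$$
The rows of $B$ are independent and $\prod\ell_k\le L^N$. Therefore $\mathbb Ee^{-|By|^2}\le C^NR^{m-N}$.

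If $\mathcal T$ holds and $Bx=0$ for some $x\in S$, then Lemma 1 with $h=N^{-1/2}$ gives
$$\int_{S+Q}e^{-|By|^2}dy\ge(L\sqrt N)^{-N}.$$
By Markov's inequality and Fubini's theorem,
$$\mathbb P(\mathcal T,\ E_J\cap S\ne\emptyset)\le(L\sqrt N)^N\Big(\frac{C\gamma R}{\sqrt N}\Big)^NC^NR^{m-N}\le(C_*\gamma)^ND^m,$$
where $C_*\ge1$ does not depend on $\gamma$.

Choose $\gamma=e^{-3}/C_*$. Since $D^m\le e^N$, the last bound is at most $e^{-2N}$. There are at most $N^2$ pairs $(j,R)$, and $N^2e^{-2N}\le e^{-\delta N}$. ∎

## 5. Proof of Proposition 3

Put $\beta=\rho\sqrt\delta$. For a set $J$ of $d$ light indices, let $\mathcal E_J(t)$ be the event that some $z\in\mathbb R^n$ satisfies
$$|Az|\le td,\qquad z_{\min J}=1,\qquad\beta\le|z_j|\le1/\beta\quad(j\in J).$$

**Lemma 6.** *If $t\ge D^{-1/5}$, then $\mathbb P(\mathcal G_J\cap\mathcal E_J(t))\le(Ct)^d$.*

*Proof.* We may assume $t\le\beta/2$, and we relabel so that $J=[d]$. Condition on the columns outside $J$. They determine $\mathcal G_J$, and we suppose that it holds.

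Take a linear isometric embedding $U:\mathbb R^m\to E_J$. Let $W$ be the $m\times d$ matrix with the independent columns $W_j=U^TA_j/\sqrt d$, and put $Y_j=\max(1,|W_j|)$. By (H),
$$\mathbb EY_j^2\le1+L^2m/d\le3L^2\qquad(2\le j\le d). \tag{7}$$

Give the set
$$\Omega=\{y\in\mathbb R^d:y_1=1,\ \beta/2\le|y_j|\le2/\beta\text{ for all }j\}$$
its $(d-1)$-dimensional volume, which is at most $C^d$. For $d=1$, it is a point of mass one.

If $z$ witnesses $\mathcal E_J(t)$, then $|Wz_J|=|U^TAz|/\sqrt d\le t\sqrt d$. Apply Lemma 1 with $v=Wz_J/t$, $h=t$ and $b_j=W_j/t$ for $2\le j\le d$. This gives
$$\mathbf 1_{\mathcal E_J(t)}\le e^dt^{1-d}\,Y_2\cdots Y_d\int_\Omega e^{-|Wy|^2/t^2}dy. \tag{8}$$
By considering the $\lfloor d/2\rfloor$ largest factors, we see that
$$Y_2\cdots Y_d\le\sum_{I\subset\{2,\dots,d\},\ |I|=\lfloor d/2\rfloor}\ \prod_{j\in I}Y_j^2. \tag{9}$$

Fix such an $I$ and $y\in\Omega$. The $k=\lceil d/2\rceil$ columns outside $I$ supply the small ball estimate. Let $g$ be a standard Gaussian vector in $\mathbb R^m$, so that $e^{-|w|^2}=\mathbb E_ge^{i\sqrt2\langle g,w\rangle}$. By independence and (5),
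$$\begin{aligned}
\mathbb E\big[e^{-|Wy|^2/t^2}\,\big|\,(W_j)_{j\in I}\big]
&\le\mathbb E_g\prod_{j\in J\setminus I}\Big|\phi_j\Big(\frac{\sqrt2\,y_jUg}{t\sqrt d}\Big)\Big|\\
&\le\mathbb E_ge^{-c|g|^2/t^2}+\mathbb E_g\Big(\frac{C|g|}{tD\sqrt d}\Big)^k\\
&\le(Ct)^m+\Big(\frac C{tD}\Big)^k\ \le\ C^dt^m.
\end{aligned}$$
Here we used $\mathbb E|g|^k\le(m+2k-2)^{k/2}\le(3d)^{k/2}$ and $(tD)^{-k}\le t^{4k}\le t^m$.

Insert (9) into (8) and take expectations, using (7). There are at most $2^d$ sets $I$, so the result is at most $C^dt^{1-d}t^m=(Ct)^d$. ∎

*Proof of Proposition 3.* We may assume $\varepsilon\le\delta/4$. Put $t=\max(\varepsilon/\rho,D^{-1/5})$. Suppose that $\mathcal T$ holds, that $A$ satisfies the conclusions of Lemma 2, and that $|Ax|\le\varepsilon d/\sqrt N$ for a unit vector $x$. Then $x$ is spread.

At most $\delta N$ indices are not light, and at most $\delta N$ have $|x_j|>1/\sqrt{\delta N}$. Hence at least $\delta N$ light indices satisfy
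$$\rho/\sqrt N\le|x_j|\le1/\sqrt{\delta N}.$$
For every $d$-element set $J$ of these indices, $x/x_{\min J}$ witnesses $\mathcal E_J(t)$. So at least $(\delta N/d)^d$ of the at most $(eN/d)^d$ events $\mathcal E_J(t)$ occur. By Markov's inequality and Lemmas 5 and 6,
$$\mathbb P\big(\mathcal T,\ \sigma_n(A)\le\varepsilon d/\sqrt N\big)\le e^{-\delta N}+(e/\delta)^d\big((Ct)^d+2e^{-\delta N}\big).$$
Finally, $t^d\le(\varepsilon/\rho)^d+e^{-\gamma^2N/10}$. ∎

This completes the proof of Theorem A.

## 6. The square case, and the factor 2

*Proof of Theorem B.* Here $d=1$, so (H) requires no means or variances. By monotonicity of moments we may assume $p\le1$. We may also assume that $pn$ exceeds a large constant, since otherwise the claim is trivial.

Let $(w_j)$ be the column lengths, or the row lengths, of $A/\sqrt n$. Independence and AM–GM give $\mathbb E\prod w_j^{2p}\le K^{pn}$. By Lemma 2(i), all $w_j\ge\delta$ with probability at least $1-e^{-\delta n}$. With $K_1=\sqrt{eK}/\delta$, Markov's inequality therefore gives
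$$\mathbb P\Big(\prod_j\max(1,w_j)>K_1^n\Big)\le e^{-pn}+e^{-\delta n}<q/8. \tag{10}$$

For the columns, let $\ell_j$ be the least number $\ge1$ with $\mathbb P(w_j>\ell_j)\le q/4$. Put $\Lambda=\sum\log\ell_j$. The variable
$$\sum_j\mathbf 1_{\{\max(1,w_j)\ge\ell_j\}}\log\ell_j$$
lies in $[0,\Lambda]$ and has mean at least $q\Lambda/4$. It is therefore at least $q\Lambda/8$ with probability at least $q/8$. Comparing with (10) gives $\prod\ell_j\le K_1^{8n/q}$.

Take $L=K_1^{8/(q\delta)}$. Any list with $\prod\max(1,w_j)\le L^{\delta n}$ is tame. So (H) holds, and $\mathbb P(\mathcal T^c)\le2e^{-pn}+2e^{-\delta n}$. Apply Proposition 3. ∎

Alternatively, one can apply the verification of Section 3 to the numbers $w_j^p$, taking $\ell_j^{2p}=1+4\mathbb Ew_j^{2p}/q$ and $L^{2p}=5K/(q\delta)$. For fixed $p$, this gives constants polynomial in both $K$ and $1/q$.

**Removing the factor 2.** Both theorems hold with 1 in place of 2, for other constants depending only on $K$ and $q$. In Theorem B, $C$ then also depends on $p$, as it does in [L].

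To see this, put $u=N$ in Theorem A and $u=\min(p,1)n$ in Theorem B. If $cu\ge2$, then $2e^{-cu}\le e^{-cu/2}$. Otherwise $N$ is bounded in terms of the parameters, and we use Gaussian elimination on the top $n\times n$ block.

Suppose the first $k$ columns have a $k\times k$ minor $\Delta$ with $|\Delta|\ge1$. Condition on these columns, and on the entries of column $k+1$ in the rows of $\Delta$. The $n-k$ extensions of $\Delta$ by column $k+1$ and one row have the form $\pm\Delta(a_{i,k+1}-z_i)$ with $z_i$ fixed. One of them has modulus at least 1 with probability at least $1-(1-q)^{n-k}$. So the determinant of the block has modulus at least 1 with probability at least
$$\omega=\prod_{k\ge1}\big(1-(1-q)^k\big)>0.$$

By Markov's inequality, $\|A\|\le C'$ with probability at least $1-\omega/2$, where $C'$ depends only on the parameters. Hence
$$\mathbb P\big(\sigma_n(A)<(C')^{1-n}\big)\le1-\omega/2\le e^{-\omega cu/4}.$$
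Since $n$ is bounded, enlarging $C$ completes the argument.

The statements in [L] assert both the prefactor 1 and polynomial constants. These cannot hold together as $q\to0$. Let each entry be $\pm2$ with probability $1/(2n)$ each, and $0$ otherwise, so that $q=1/n$. The square matrix then has a zero column with probability at least $1-(3/4)^n$. With prefactor 1, this forces $c$ to be exponentially small in $1/q$. This is why we give both forms.

## Appendix. The net theorem

We did not use the net theorem [L, Theorems 3 and 4], but it also has a short proof. We keep Livshyts's random rounding and deviation argument, and discretize the weights as in [LTV]. The new observation is that rounding preserves the expected $\ell_1$ norm, which handles both regimes at once. Notation here is independent of the rest of the paper, and $C$ is absolute.

For $\kappa>1$, put
$$\mathcal B_\kappa(A)=\min\Big\{\sum_j\alpha_j^2|A_j|^2:\ \alpha\in[0,1]^n,\ \prod_j\alpha_j\ge\kappa^{-n}\Big\}.$$

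**Theorem C.** *Let $S\subset\mathbb R^n$ be covered by $M$ balls of radius $\varepsilon$, and let $\gamma,\kappa>1$. There is a set $\mathcal N\subset S+\varepsilon\gamma B_2^n$ such that, for every matrix $A$ with $n$ columns and every $x\in S$, some $y\in\mathcal N$ satisfies*
$$|A(x-y)|^2\le2\varepsilon^2\gamma^2\mathcal B_\kappa(A)/n.$$
*Its size is at most $M(C\kappa)^n(1+\log\kappa)^{n-1}$. If $\log_2\kappa\le\gamma^{-0.09}$, its size is at most $M(C\gamma)^{Cn/\gamma^{0.09}}$.*

*If $A$ is random with independent columns and $p,s>0$, then $\mathcal B_\kappa(A)\le s\sum_j(\mathbb E|A_j|^{2p})^{1/p}$ with probability at least $1-\kappa^{-2pn}(1+s^{-p})^n$.*

The bound printed in [L] has $\log\kappa$ in place of $1+\log\kappa$. The two are equivalent for $\kappa\ge2$. Near $\kappa=1$ the correction is needed, since the printed bound can be less than 1.

*Proof.* Treat each ball separately. Translate and rescale so that it is centered at 0 and $\varepsilon\gamma=\sqrt n$. Its points then satisfy $\|x\|_1\le n/\gamma$. Put $T=\lfloor n\log_2\kappa\rfloor$. Take all $y$ with $\|y\|_1\le2n/\gamma$ that lie in some lattice $\prod_j2^{-k_j}\mathbb Z$, where the integers $k_j\ge0$ sum to $T$.

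Given $A$ and a minimizing $\alpha$, choose such a lattice with $k_j\ge\lfloor\log_2(1/\alpha_j)\rfloor$. Round the coordinates of $x$ independently and without bias to neighboring lattice values. The result $y$ satisfies $|y-x|\le\sqrt n$. The rounding never crosses zero, so
$$\mathbb E\|y\|_1=\|x\|_1,\qquad\mathbb E|A(y-x)|^2\le\tfrac14\sum_j4^{-k_j}|A_j|^2\le\mathcal B_\kappa(A).$$
Markov's inequality gives the required $y$. Discard the points outside $S+\varepsilon\gamma B_2^n$.

To count the points, note that each lattice has $2^T$ cosets of $\mathbb Z^n$. At most $\min(T,n)$ coordinates of $y$ are nonintegers, so $\|\lfloor y\rfloor\|_1\le R:=\lfloor2n/\gamma\rfloor+\min(T,n)$. The number of points is therefore at most
$$\binom{T+n-1}{n-1}\,2^T\binom{2n+R}{R}.$$
The first size bound follows from $R\le3n$. In the second regime $T,R\le3n\gamma^{-0.09}$, and the second bound follows from $\binom ab\le(ea/b)^b$.

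For the last claim, take $\alpha_j^2=\min\big(1,\,s(\mathbb E|A_j|^{2p})^{1/p}/|A_j|^2\big)$. Then $\mathbb E\prod\alpha_j^{-2p}\le(1+s^{-p})^n$, and Markov's inequality bounds the probability that $\prod\alpha_j<\kappa^{-n}$. ∎
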